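\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathbf X}
\newcommand{\Po}{P_M^{o}}
\newcommand{\A}{\mathcal A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\hs}{\widehat\sigma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Exact bandwidth conditions and a uniform central limit theorem\\ for tests of the Palm mark distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary marked point process with correlated marks is observed in growing convex windows $W_k$. Heinrich, L\"uck and Schmidt constructed a $\chi^2$-test for its Palm mark distribution. They proved mean square consistency of the underlying covariance estimator under $4+\delta$ moments, for smoothing volumes $o(|W_k|^{1/3})$. We show that under their hypotheses the exact range is $O(|W_k|^{1/2})$. For consistency in $L^1$, which suffices for the test, the exact range is $o(|W_k|)$. This holds for all their kernels under a second-order quantile condition that is sharp already for the central limit theorem. Under the same condition the central limit theorem holds uniformly over Vapnik--Chervonenkis classes of mark sets, and a Kolmogorov--Smirnov test can be calibrated by random sign changes.
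\end{abstract}

\section{Introduction}

A marked point process (MPP) describes measurements attached to randomly scattered locations. The law of a typical measurement is the Palm mark distribution $\Po$. When the marks depend on each other and on the locations, a test for $\Po$ needs a limit theorem for the empirical mark distribution and a way of estimating the unknown limit law from a single pattern.

Heinrich, L\"uck and Schmidt \cite{HLS,HLS12} supplied both for $\beta$-mixing MPPs in convex windows $W_k\subset\R^d$. Their central limit theorem (CLT) concerns finitely many mark sets and uses $2+\delta$ moments and two mixing rates. Their covariance estimator smooths over pairs of points at distances up to the order $a_k=b_k|W_k|^{1/d}$. It is mean square consistent under $4+\delta$ moments and a stronger mixing condition, provided that $a_k\to\infty$ and $b_k^{3d/2}|W_k|\to0$ \cite[Theorem 3.5]{HLS}. The last requirement means $a_k^d=o(|W_k|^{1/3})$.

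We determine the admissible bandwidths exactly and remove the gap between the hypotheses of the CLT and those of the test. Let $a_k\to\infty$.
\begin{itemize}
\item Under the hypotheses of \cite[Theorem 3.5]{HLS}, mean square consistency holds for all processes if and only if $a_k^d=O(|W_k|^{1/2})$. We also find the exact range under faster mixing.
\item Under a quantile condition (D), which is weaker than the hypothesis of the CLT in \cite{HLS}, $L^1$-consistency holds for all processes if and only if $a_k^d=o(|W_k|)$. The kernel need only be bounded and measurable away from the origin. For regular kernels and $a_k$ small relative to the inradius, $\alpha$-mixing of a single cell suffices.
\item Under (D), the CLT holds uniformly over every Vapnik--Chervonenkis (VC) class, and its limit can be simulated from the data.
\end{itemize}

Quantile conditions go back to Doukhan, Massart and Rio \cite{DMR94}. Dedecker \cite{Ded} proved the CLT for lattice fields under such a condition, and our finite-dimensional limits are taken from his theorem. His variance estimator requires at least $a_k^{3d}=o(|W_k|)$ (see also \cite[Proposition 2]{ElS}), as does the one in \cite{PS} for $\varphi$-mixing fields. Estimators for point processes under higher-order assumptions are studied in \cite{HP10,BW}. For time series, the full bandwidth range is known under cumulant conditions \cite{And} and under physical dependence \cite{LW}. The closest result is that of de Jong and Davidson \cite{dJD}, who obtain it with $2+\delta$ moments for kernels with integrable Fourier transform. Their class excludes the truncated kernel.

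Functional CLTs for the mark distribution are known for independent and for geostatistical marking \cite{HP08,Paw}. For $\beta$-mixing sequences see \cite{AY,DMR95} and especially Rio \cite{Rio98}, who treats VC classes under summable coefficients. We borrow his idea of absorbing coupling failures into a reweighted empirical measure. His construction uses the dependence between the whole past and the whole future, and we know of no version for $d\ge2$. Our substitute, which also gives the $L^1$-consistency, is to decouple each pair of locations at the scale of its own distance.

Section 2 fixes notation and conditions. The results are stated in Section 3 and proved in Section 4. Section 5 contains the examples that show their sharpness.

\section{Stationary marked point processes}

Let $\X_M=\sum_n\delta_{(X_n,M_n)}$ be a simple stationary MPP in $\R^d$ with Polish mark space $\M$ and intensity $\lambda\in(0,\infty)$, and put $\X=\sum_n\delta_{X_n}$. The sets $E_z=z+[0,1)^d$, $z\in\Z^d$, are called \emph{cells}, and $v(A)$ is the number of cells meeting $A$. We write $N=\X(E_o)$. Cubes are parallel to the axes. Distances and diameters of sets refer to the maximum norm $|\cdot|_\infty$ unless called Euclidean, and $B(x,r)$ is a ball for the Euclidean norm $\|\cdot\|$. Constants in $\lesssim$ may depend on $d$, the law of $\X_M$, the kernel, the class of mark sets and the number $c_0$ below.

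\subsection{Palm mark distribution}

The Palm mark distribution is $\Po(C)=\lambda^{-1}\E\X_M(E_o\times C)$. Call a measurable $g:\M\to[-1,1]$ \emph{centred} if $\int g\,\dd\Po=0$. The signed measure
\[
\xi_g=\sum_n g(M_n)\,\delta_{X_n}
\]
then has mean zero. An example is $g_C=\ind_C-\Po(C)$.

Throughout, $W_k$ are compact convex sets with inradii $\varrho_k\to\infty$. Comparison with homothetic copies of $W_k$ about the centre of an inball gives, for $r\le\varrho_k$,
\begin{equation}\label{geo}
|W_k\oplus B(o,r)|\le(1+r/\varrho_k)^d|W_k|,\qquad
|\{x:B(x,r)\subset W_k\}|\ge(1-r/\varrho_k)^d|W_k|.
\end{equation}
Thus $v(W_k)\sim|W_k|$, the points within distance $o(\varrho_k)$ of $\partial W_k$ fill a volume $o(|W_k|)$, and
$\gamma_k(y):=|W_k\cap(W_k-y)|\ge(1-d\|y\|/\varrho_k)|W_k|$. As in \cite{HLS}, put
\[
Y_k(C)=|W_k|^{-1/2}\xi_{g_C}(W_k)
=\frac{\X(W_k)}{\sqrt{|W_k|}}\Bigl(\frac{\X_M(W_k\times C)}{\X(W_k)}-\Po(C)\Bigr).
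\]

\subsection{Mixing coefficients and integrability conditions}

Let $\A(B)$ be the $\sigma$-algebra generated by $\X_M$ in $B\times\M$, and fix an integer $c_0\ge1$. For $\ell\ge1$, let $\beta(\ell)$ be the supremum of the absolute regularity coefficients
\[
\beta\bigl(\A(B),\A(\{x:\dist(x,B)\ge c_0t\})\bigr)
\]
over all cubes $B$ of side $t\ge\ell$. Put $\beta(\ell)=1$ for $\ell<1$. The rate $\beta^*(r)$ of \cite{HLS} is a non-increasing bound for the coefficient between $[-a,a]^d$ and the complement of $[-a-r,a+r]^d$, for $1/2\le a\le r/c_0$. Hence $\beta(\ell)\le\beta^*(\ell/2)$. For $0<u<1$ define
\[
Q(u)=\inf\{t\ge0:\PP(N>t)\le u\},\qquad V(u)=\sup\{\ell^d:\beta(\ell)>u\}\ge1,
\]
and let $q_m(\ell)=\int_0^{\beta(\ell)}Q^m\,\dd u$. Let $\alpha(r)$ be the strong mixing coefficient between $\A(E_o)$ and $\A(\bigcup_{|z|_\infty\ge r}E_z)$. We use three conditions.

\medskip\noindent\textbf{Condition (D).} $\int_0^1VQ^2\,\dd u<\infty$.

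\smallskip\noindent\textbf{Condition (D$_\kappa$)}, $1\le\kappa\le2$. $\int_0^1V^\kappa Q^4\,\dd u<\infty$.

\smallskip\noindent\textbf{Condition (A).} $\X_M$ is ergodic under $\Z^d$-shifts and $\sum_z\int_0^{\alpha(|z|_\infty)}Q^2\,\dd u<\infty$.

\medskip
Since $Q$ is integer valued, (D$_\kappa$) implies (D). Condition (D) gives $\int_0^\infty\ell^{d-1}\beta(\ell)\,\dd\ell<\infty$, hence ergodicity. It implies (A), because $\alpha(r)\le\beta(r/(2c_0+2))$ by Lemma \ref{berbee}(i) below.

By Fubini's theorem, $\int V^\kappa Q^m\,\dd u=d\kappa\int_0^\infty\ell^{d\kappa-1}q_m(\ell)\,\dd\ell$. By H\"older's inequality this is finite if
\begin{equation}\label{old}
\E N^{m+\delta}<\infty\quad\text{and}\quad\int_1^\infty r^{d\kappa-1}\beta^*(r)^{\delta/(m+\delta)}\,\dd r<\infty\quad\text{for some }\delta>0.
\end{equation}
The CLT in \cite{HLS} assumes \eqref{old} with $(m,\kappa)=(2,1)$, together with a second mixing rate. The consistency theorem there assumes \eqref{old} with $(m,\kappa)=(4,1)$. These hypotheses imply (D) and (D$_1$), respectively. H\"older's inequality also shows that (D) holds if
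\begin{equation}\label{pcond}
\E N^p<\infty\quad\text{and}\quad\int_1^\infty r^{dp/(p-2)-1}\beta(r)\,\dd r<\infty\quad\text{for some }p>2.
\end{equation}

\subsection{Coupling and covariance inequalities}

The next lemma is Berbee's coupling \cite{Ber}, \cite[Chapter 5]{Rio17}, applied successively in part (ii). The probability space is enlarged when necessary.

\begin{Lemma}\label{berbee}
\textup{(i)} Let $A$ have diameter at most $\ell$, and let $\dist(A,A')\ge(c_0+1)\ell$. The restriction of $\X_M$ to $A$ has a copy that is independent of $\A(A')$ and differs from it with probability at most $\beta(\ell)$.

\textup{(ii)} The restrictions to finitely many cubes of side $\ell$ at mutual distances at least $c_0\ell$ have mutually independent copies, each differing from its original with probability at most $\beta(\ell)$.
\end{Lemma}

Suppose $N_i\ge0$ is bounded by a sum of $v_i$ variables distributed as $N$. If $\PP(F)\le2\beta(\ell)$, then H\"older's inequality and the monotonicity of $Q$ give
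\begin{equation}\label{bad}
\E\,N_1\cdots N_m\ind_F\le2\,v_1\cdots v_m\,q_m(\ell).
\end{equation}
Rio's inequality \cite[Theorem 1.1]{Rio17} bounds the covariance of two variables by $2\int_0^{2\alpha}$ of the product of their quantile functions, where $\alpha$ is their strong mixing coefficient. Under (A) it yields, for centred $g,h$ and measurable complex $\phi$,
\begin{equation}\label{var}
\E\Bigl|\int\phi\,\dd\xi_g\Bigr|^2\lesssim v(A)\qquad\text{if }|\phi|\le\ind_A,
\end{equation}
as well as the absolute convergence of
\[
\sigma(g,h):=\sum_z\E\,\xi_g(E_o)\xi_h(E_z)=\lim_k|W_k|^{-1}\E\,\xi_g(W_k)\xi_h(W_k).
\]

\begin{Lemma}\label{Gam}
Under \textup{(D)}, the signed measure $\E\,\xi_g\otimes\xi_h$ has the form $\dd x\,\Gamma_{gh}(\dd(y-x))$, where $|\Gamma_{gh}|(\R^d)\lesssim1$ and $\Gamma_{gh}(\R^d)=\sigma(g,h)$.
\end{Lemma}

\begin{proof}
The form follows from stationarity. Let $|K|\le1$. The mean of $\int_{E_o\times E_z}K\,\dd\xi_g\dd\xi_h$ becomes zero if the configuration in $E_o$ is replaced by an independent copy. By Lemma \ref{berbee}(i) and \eqref{bad}, the total variation on $E_o\times E_z$ is therefore $\lesssim q_2(|z|_\infty/(2c_0+2))$. The sum of these bounds over $z$ is $\lesssim\int VQ^2\,\dd u$.
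\end{proof}

\section{Results}

\subsection{Central limit theorem}

Let $\mathcal C$ be a countable VC class of Borel subsets of $\M$. Countability only serves measurability. The results extend to classes whose members are pointwise limits from a countable subclass, such as half-lines, orthants or spherical caps.

Partition $\R^d$ by a grid of cubes $B$ of side $a_k$, take independent fair signs $e_B$ that are independent of $\X_M$, and put
\[
Y_k^e(C)=|W_k|^{-1/2}\sum_Be_B\,\xi_{g_C}(B\cap W_k).
\]
This is a wild block bootstrap; see \cite{KKS} for a related scheme for high-dimensional spatial data.

\begin{Th}\label{CLT}
Assume \textup{(D)}.

\textup{(i)} $Y_k$ converges in distribution in $\ell^\infty(\mathcal C)$ to a tight centred Gaussian process $G$ with covariance $\sigma(g_C,g_{C'})$.

\textup{(ii)} If $a_k\to\infty$ and $a_k^d=o(|W_k|)$, then the conditional law of $Y_k^e$ given $\X_M$ converges to the law of $G$ in probability, in the bounded Lipschitz metric.
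\end{Th}

\begin{Cor}\label{KS}
In the situation of Theorem \ref{CLT}\textup{(ii)}, suppose that $G$ is not identically zero. Then the Kolmogorov--Smirnov $p$-value
$\PP(\sup_{\mathcal C}|Y_k^e|\ge\sup_{\mathcal C}|Y_k|\mid\X_M)$
is asymptotically uniform on $[0,1]$.
\end{Cor}

\subsection{Estimation of the asymptotic covariance matrix}

Fix Borel sets $C_1,\dots,C_l\subset\M$, and write $g_i=g_{C_i}$ and $\sigma_{ij}=\sigma(g_i,g_j)$. The smoothed estimator of \cite{HLS} is
\begin{align*}
(\hs_{ij})_k={}&\frac1{|W_k|}\sum_{X_p\in W_k}\bigl(\ind_{C_i\cap C_j}(M_p)-\Po(C_i)\Po(C_j)\bigr)\\
&+\sum_{\substack{X_p,X_q\in W_k\\p\ne q}}\frac{g_i(M_p)g_j(M_q)}{\gamma_k(X_q-X_p)}\,w\Bigl(\frac{\|X_q-X_p\|}{a_k}\Bigr),
\qquad a_k=b_k|W_k|^{1/d}.
\end{align*}
From now on we assume the following part of Condition $(wb)$ of \cite{HLS}.

\medskip\noindent\textbf{Condition (w).} The kernel $w\ge0$ is bounded and measurable, vanishes beyond some $r_w>0$, and satisfies $w(x)\to w(0)=1$ as $x\to0$. Moreover, $0<a_k\le\varrho_k/(2dr_w)$.

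\medskip
The last inequality keeps the edge correction $|W_k|/\gamma_k$ below $2$.

\begin{Th}\label{L1}
Assume \textup{(D)}. If $a_k\to\infty$ and $b_k\to0$, then $\E|(\hs_{ij})_k-\sigma_{ij}|\to0$.
\end{Th}

\begin{Th}\label{L2}
Assume \textup{(D)}, $\E N^4<\infty$ and $a_k\ge1$. Then
\begin{equation}\label{varbd}
\Var(\hs_{ij})_k\lesssim b_k^d+\frac1{|W_k|}\int_0^1(V\wedge|W_k|)\,(V\wedge a_k^d)^2\,Q^4\,\dd u.
\end{equation}
Under \textup{(D$_\kappa$)}, we have $\E((\hs_{ij})_k-\sigma_{ij})^2\to0$ whenever
\begin{equation}\label{range}
a_k\to\infty,\qquad b_k\to0,\qquad b_k^{d(3-\kappa)}|W_k|^{2-\kappa}=O(1).
\end{equation}
\end{Th}

For regular kernels, Dedecker's hypothesis for the CLT is enough.

\begin{Th}\label{alpha}
Assume \textup{(A)}, and let $w(\|\cdot\|)$ be the Fourier transform of an integrable function on $\R^d$. If $a_k\to\infty$ and $a_k=o(\varrho_k)$, then $\E|(\hs_{ij})_k-\sigma_{ij}|\to0$.
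\end{Th}

If $\varrho_k$ is of order $|W_k|^{1/d}$, the condition $a_k=o(\varrho_k)$ is again $b_k\to0$.

\begin{Cor}\label{chi}
Let $(\sigma_{ij})$ be invertible, $\mathbf Y_k=(Y_k(C_i))_{i\le l}$ and $\widehat\Sigma_k=((\hs_{ij})_k)$. Under the assumptions of Theorem \ref{L1} or of Theorem \ref{alpha}, the statistic $\mathbf Y_k^\top\widehat\Sigma_k^{-1}\mathbf Y_k$ converges in distribution to $\chi^2_l$.
\end{Cor}

\subsection{Sharpness of the conditions}

\begin{Th}\label{sharp}
Fix any windows, kernel and bandwidths satisfying \textup{(w)}. Let $\M=\{-1,1\}$ and $C_1=\{1\}$.

\textup{(a)} If $a_k\not\to\infty$ or $b_k\not\to0$, there is an MPP with finite range of dependence and all moments for which $(\hs_{11})_k$ does not converge to $\sigma_{11}$ in probability.

\textup{(b)} Let $\kappa\in[1,2]$ and $\delta>0$. If $b_k^{d(3-\kappa)}|W_k|^{2-\kappa}$ is unbounded, there is an MPP satisfying \eqref{old} with $m=4$ for which $\Var(\hs_{11})_k$ is unbounded.

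\textup{(c)} Let $p>2$, and let $\psi(r)\downarrow0$ satisfy $\int_1^\infty r^{dp/(p-2)-1}\psi(r)\,\dd r=\infty$. There is an MPP with $\E N^p<\infty$ and $\beta(r)=O(\psi(r))$ for which $Y_k(C_1)$ is not tight.
\end{Th}

Thus the bandwidth conditions of Theorem \ref{L1} and \eqref{range} are necessary, and the rate in \eqref{pcond} cannot be weakened. The case $\kappa=1$ gives the exact form of \cite[Theorem 3.5]{HLS}.

\begin{Cor}
Fix $\delta>0$. The estimator is mean square consistent for every MPP with $\E N^{4+\delta}<\infty$ and $\int_1^\infty r^{d-1}\beta^*(r)^{\delta/(4+\delta)}\dd r<\infty$ if and only if
\[
b_k^d|W_k|\to\infty\qquad\text{and}\qquad b_k^{2d}|W_k|=O(1).
\]
\end{Cor}

\begin{Remark}
The VC property cannot be dropped from Theorem \ref{CLT}. Under independent marking, $G$ is a multiple of the $\Po$-Brownian bridge, and only VC classes admit a tight version of this bridge for every $\Po$ \cite{DD}. We leave open whether Theorem \ref{L1} holds under (A) for the truncated kernel.
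\end{Remark}

\section{Proofs}

We write $W=W_k$, $a=a_k$ and $n=v(W_k)\sim|W_k|$.

\subsection{A decomposition by distance}\label{dec}

The \emph{cubes of level $j\ge0$} are the sets $2^jE_z$. They have volume $s_j=2^{jd}$. Since $\sum_js_j\ind\{\beta(2^j)>u\}\le2V(u)$, Condition (D) gives
\begin{equation}\label{eps}
\varepsilon_L:=\sum_{j\ge L}s_jq_2(2^j)<\infty,\qquad\varepsilon_L\to0\quad(L\to\infty).
\end{equation}
Two cubes of level $j$, possibly equal, are \emph{neighbours} if their distance is less than $c_02^j$. Parents of neighbours are neighbours. Let $\mathcal P_j$ consist of the ordered pairs of level-$j$ cubes that are not neighbours but whose parents are. For every $L\ge0$, the space $\R^d\times\R^d$ is the disjoint union of
\begin{itemize}
\item the products of neighbouring cubes of level $L$, and
\item the products $B\times B'$ with $(B,B')\in\mathcal P_j$ and $j\ge L$.
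\end{itemize}

Colour each cube by its index modulo a large fixed integer. Colour each pair in $\mathcal P_j$ by the colour of $B$ and the displacement from $B$ to $B'$. In both cases the number of colours is bounded independently of $j$, and all cubes occurring in one colour class are distinct and at mutual distances at least $c_02^j$.

Lemma \ref{berbee}(ii) therefore applies to each class. A star marks quantities computed from the independent copies. A cube or pair is \emph{bad} if the coupling fails on it, which has probability at most $2\beta(2^j)$. We put $v_B=v(B\cap W)\le s_j$ and $N_B=\X(B\cap W)$.

\begin{Lemma}\label{quad}
Assume \textup{(D)} and $a_k^d=o(|W_k|)$. Let $K_k$ be uniformly bounded measurable functions that vanish unless $x,y\in W_k$ and $\|x-y\|\lesssim a_k$. For centred $g,h$ put $T(K)=\iint K(x,y)\,\xi_g(\dd x)\xi_h(\dd y)$. Then
\[
\E|T(K_k)-\E T(K_k)|=o(|W_k|).
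\]
\end{Lemma}

\begin{proof}
Let $|K_k|\le1$. Write $T(K_k)=T^L+\sum_{j\ge L}T_j$ according to the decomposition above. Here $T_j=0$ unless $2^j\lesssim a$.

Consider one colour class of $\mathcal P_j$. By \eqref{bad}, passing to the copies changes its contribution in $L^1$ by at most
\[
\sum\E(N_BN_{B'}+N_B^*N_{B'}^*)\ind_{\rm bad}\lesssim\sum v_Bv_{B'}\,q_2(2^j)\le ns_jq_2(2^j).
\]
The starred integrals over the sets $B\times B'$ are independent and have mean zero. As the two cubes of a pair carry independent configurations, each integral has second moment
\[
\int K_k(x,y)K_k(x',y')\,(\E\,\xi_g\otimes\xi_g)(\dd(x,x'))\,(\E\,\xi_h\otimes\xi_h)(\dd(y,y'))\lesssim v_Bv_{B'},
\]
where $x,x'\in B$, $y,y'\in B'$, and we used Lemma \ref{Gam}. Hence $\E|T_j|\lesssim ns_jq_2(2^j)+\sqrt{ns_j}$, and
\begin{equation}\label{far}
\sum_{j\ge L}\E|T_j|\lesssim n\varepsilon_L+\sqrt{na^d}.
\end{equation}

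For fixed $L$, we have $T^L=\sum_BF_B$ over at most $n$ cubes of level $L$. The variable $F_B$ depends only on the union $B^+$ of the neighbours of $B$, and $|F_B|\le\X(B^+)^2$. So the $F_B$ are uniformly integrable. After truncation at a fixed height, the covariance of two distant terms is $O(\beta(c\dist(B,B')))$ for some $c>0$. This is summable, so the truncated sum has variance $O(n)$. It follows that $\E|T^L-\E T^L|=o(n)$. Now let $k\to\infty$ and then $L\to\infty$ in \eqref{far}.
\end{proof}

\subsection{Proof of Theorem \ref{L1}}

We have $\ind_{C_i\cap C_j}-\Po(C_i)\Po(C_j)=g_ig_j+\Po(C_j)g_i+\Po(C_i)g_j$. With $g=g_i$ and $h=g_j$ this gives
\begin{equation}\label{rep}
(\hs_{ij})_k=\frac{T(K_k)}{|W|}+\frac{\Po(C_j)Y_k(C_i)+\Po(C_i)Y_k(C_j)}{\sqrt{|W|}},
\end{equation}
where
\[
K_k(x,y)=\ind_W(x)\ind_W(y)\,\frac{|W|}{\gamma_k(y-x)}\,w\Bigl(\frac{\|y-x\|}a\Bigr)\le2\sup w.
\]
The last term of \eqref{rep} has mean zero and variance $O(1/n)$ by \eqref{var}. By Lemma \ref{Gam} and dominated convergence,
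\begin{equation}\label{mean}
\E(\hs_{ij})_k=\int w(\|y\|/a)\,\Gamma_{gh}(\dd y)\longrightarrow\sigma_{ij}.
\end{equation}
Lemma \ref{quad} completes the proof.\qed

\subsection{Proof of Theorem \ref{L2}}

Put $(\xi_1,\dots,\xi_4)=(\xi_g,\xi_h,\xi_g,\xi_h)$, $m_{rs}=\E\,\xi_r\otimes\xi_s$ and $m_{1234}=\E\,\xi_1\otimes\dots\otimes\xi_4$. The fourth cumulant measure is
\[
\mathsf k=m_{1234}-m_{12}m_{34}-m_{13}m_{24}-m_{14}m_{23},
\]
and
\[
\Var T(K_k)=\int K_k(x_1,x_2)K_k(x_3,x_4)\,\dd(m_{13}m_{24}+m_{14}m_{23}+\mathsf k).
\]
By Lemma \ref{Gam}, the two products contribute $\lesssim\iint K_k\,\dd x_1\dd x_2\lesssim na^d$.

For $\mathsf k$ we use the classical gap argument (cf.\ \cite[Chapter 2]{Rio17}). Put $\Lambda=3c_0+5$ and $c=1/(2\Lambda^3)$. We claim that if $\{z_1,\dots,z_4\}$ has diameter $D$, then
\begin{equation}\label{cum}
|\mathsf k|(E_{z_1}\times\dots\times E_{z_4})\lesssim q_4(cD).
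\end{equation}
For $cD<1$ the right side is $\E N^4$ and the claim is clear. Let $cD\ge1$. Some $z_r$ has distance at least $D/2$ from $z_1$. Hence one of the three intervals $(t,\Lambda t)$ with $t=D/(2\Lambda^i)$, $i=1,2,3$, contains no distance $|z_r-z_1|_\infty$. This splits the cells into two non-empty groups. The first has diameter at most $3t$, and the second lies at distance at least $3(c_0+1)t$ from it.

Replace the configuration in the first group by the copy from Lemma \ref{berbee}(i). The cumulant then vanishes. By \eqref{bad}, the total variation of the change on the given cells is $\lesssim q_4(3t)$ for $m_{1234}$ and $\lesssim q_2(3t)$ for each $m_{rs}$. Each $m_{rs}$ has variation at most $\E N^2$ on two cells. Since $Q$ decreases, $q_2(3t)\,\E N^2\le q_2(3t)^2/\beta(3t)\le q_4(3t)$ when $\beta(3t)>0$. This proves \eqref{cum}.

Sum \eqref{cum} over the cells meeting $W$ with $|z_1-z_2|_\infty,|z_3-z_4|_\infty\le r_wa+1$. If $\beta(cD)>u$, then $D^d\lesssim V(u)$. Choosing $z_1,z_2,z_3,z_4$ in turn, the number of such quadruples is
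\[
\lesssim n\,(V(u)\wedge a^d)\,(V(u)\wedge n)\,(V(u)\wedge a^d).
\]
Integrating against $Q^4(u)\,\dd u$ and using \eqref{rep} gives \eqref{varbd}.

Finally, $V(V\wedge a^d)^2\le V^\kappa(V\wedge a^d)^{3-\kappa}$. Under (D$_\kappa$), dominated convergence shows that the integral in \eqref{varbd} is $o(a^{d(3-\kappa)})$. This is $o(|W|)$ by \eqref{range}. The bias tends to zero by \eqref{mean}.\qed

\subsection{Proof of Theorem \ref{CLT}}\label{pfclt}

\paragraph{Finite-dimensional distributions.}
We use the following form of Dedecker's theorem \cite{Ded} (see also \cite{ElS}). Let $(U_z)_{z\in\Z^d}$ be stationary, ergodic and centred. Suppose $\sum_z\int_0^{\alpha_U(|z|_\infty)}Q_U^2\,\dd u<\infty$, where $Q_U$ is the quantile function of $|U_o|$ and $\alpha_U(r)$ is the strong mixing coefficient between $U_o$ and $(U_z)_{|z|_\infty\ge r}$. If $\#I_k\to\infty$ and $\#\partial I_k=o(\#I_k)$, then $(\#I_k)^{-1/2}\sum_{I_k}U_z$ is asymptotically normal with variance $\sum_z\E U_oU_z$.

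Apply this to $U_z=\xi_g(E_z)$ and $I_k=\{z:E_z\subset W_k\}$. The boundary cells are negligible by \eqref{var}. With the Cram\'er--Wold device, we obtain the convergence of the finite-dimensional distributions already under (A). Corollary \ref{chi} will follow from this and Slutsky's lemma.

\paragraph{Chaining.}
Put $\mathcal G=\{g_C:C\in\mathcal C\}$ and $\mathcal H=\{(g-g')/2:g,g'\in\mathcal G\}\ni0$. There are constants $A,\nu$ such that, for every finite measure $\mu$ of mass $Z^2$, each of these classes is covered by $(1+AZ/\epsilon)^\nu$ balls of radius $\epsilon$ in $L^2(\mu)$ \cite[Section 2.6]{vdVW}.

\begin{Lemma}\label{chain}
Let $\mathcal F$ be $\mathcal G$ or $\mathcal H$, let $t:\mathcal F\to\R^m$, and put $R(f)=\sum_ie_it_i(f)$ with independent fair signs $e_i$. Suppose $\|t(f)-t(f')\|^2\le\mu((f-f')^2)$ for a measure $\mu$ of mass $Z^2$. Let $\omega(\Delta)$ be the $L^2$-norm of $\sup\{|R(f)-R(f')|:\|t(f)-t(f')\|\le\Delta\}$. Then, for all $\tau\ge1$,
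\begin{equation}\label{ch1}
\omega(\Delta)\lesssim\Delta\sqrt{1+\log\tau}+Z/\tau.
\end{equation}
If also $\|t(f)-t(f')\|^2\le\mu'((f-f')^2)+\rho^2$, where $\mu'$ has mass $Z'^2$, then for all $\tau,\tau'\ge1$,
\begin{equation}\label{ch2}
\omega(\Delta)\lesssim\Delta\sqrt{1+\log\tau'}+Z'/\tau'+\rho\sqrt{1+\log\tau}+Z/\tau.
\end{equation}
\end{Lemma}

\begin{proof}
Dudley's bound \cite[Theorem 2.2.4]{vdVW} gives $\omega(\Delta)\lesssim\int_0^\Delta\sqrt{\log2\mathcal N(\epsilon)}\,\dd\epsilon$, where $\mathcal N$ is the covering number of $t(\mathcal F)$. Now $\log2\mathcal N(\epsilon)\lesssim1+\log\tau+\log_+(Z/(\tau\epsilon))$, and $\int_0^\infty\sqrt{\log_+(z/\epsilon)}\,\dd\epsilon\lesssim z$. This proves \eqref{ch1}. For \eqref{ch2}, use $\mu$ when $\epsilon\le2\rho$, and balls of radius $\epsilon/2$ in $L^2(\mu')$ when $\epsilon>2\rho$.
\end{proof}

Let $\phi$ be any measurable real function with $|\phi|\le\ind_W$. All bounds below are uniform in $\phi$. For a cube $B$ put
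\[
S_B(h)=\int_B\phi\,\dd\xi_h,\qquad\|S_B\|=\sup_{h\in\mathcal H}|S_B(h)|,\qquad\mu_B=N_B\sum_{X_p\in B\cap W}\delta_{M_p}.
\]
The measure $\mu_B$ has mass $N_B^2$, and $S_B(f)^2\le\mu_B(f^2)$ by the Cauchy--Schwarz inequality. We use the symmetrization inequality \cite[Lemma 2.3.6]{vdVW}: inserting independent fair signs into a sum of independent centred processes reduces the $L^1$- or $L^2$-norm of its supremum by at most a factor $2$.

\begin{Lemma}\label{apr}
For every cube $B$ of level $j$, we have $\E\|S_B\|^2\lesssim v_Bs_j^{2/5}$.
\end{Lemma}

\begin{proof}
Let $m_j$ be the supremum of $\E\|S_B\|^2/v_B$ over $k$, $\phi$ and the level-$j$ cubes meeting $W$. Clearly $m_j\le s_j\E N^2$. Split $B$ into cubes $B'$ of level $i\le j$ and consider one colour class. By Minkowski's inequality, \eqref{bad} and \eqref{eps}, the coupling error has second moment
\[
\lesssim v_B^2\,q_2(2^i)\lesssim v_Bs_j/s_i.
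\]
Symmetrize the starred sum, and apply \eqref{ch1} conditionally with $\Delta^2=\sum\|S^*_{B'}\|^2$, $\mu=\sum\mu^*_{B'}$ and $\tau^2=s_i$. Here $\E\Delta^2\le m_iv_B$ and $\E Z^2\lesssim s_iv_B$. Therefore
\[
m_j\lesssim(1+i)m_i+s_j/s_i.
\]
The choice $i=\lfloor j/2\rfloor$ gives $m_j\lesssim(1+j)s_j^{1/2}$. Using this with $i=\lfloor2j/3\rfloor$ gives $m_j\lesssim(1+j)^2s_j^{1/3}\lesssim s_j^{2/5}$.
\end{proof}

Let $J$ be the largest level with $s_J\le\sqrt n$. The next lemma dominates the squared block sums by the $L^2$-norm of one random measure, up to a polynomially small error.

\begin{Lemma}\label{dom}
For $0\le L\le J$ there are a random measure $\nu_L$ on $\M$ and a random variable $R_L\ge0$ such that $\E\nu_L(\M)\lesssim n\varepsilon_L$, $\E R_L\lesssim n^{24/25}$ and
\[
\sum_{B\text{ of level }J}S_B(h)^2\lesssim\sum_{B\text{ of level }L}\mu_B(h^2)+\nu_L(h^2)+R_L\qquad\text{for all }h\in\mathcal H.
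\]
\end{Lemma}

\begin{proof}
By Section \ref{dec}, the left side is a sum of products $S_B(h)S_{B'}(h)$. It runs over the neighbours of level $L$ and the pairs in $\mathcal P_j$, $L\le j<J$, for which $B$ and $B'$ lie in the same cube of level $J$. The neighbours contribute $\lesssim\sum_{\text{level }L}\mu_B(h^2)$. Within a colour class of $\mathcal P_j$,
\[
S_B(h)S_{B'}(h)\le S_B^*(h)S_{B'}^*(h)+\ind_{\rm bad}\,(\mu_B+\mu_{B'}+\mu_B^*+\mu_{B'}^*)(h^2).
\]
Let $\nu_L$ be the sum of all these measures over the bad pairs. By \eqref{bad}, level $j$ contributes an expected mass $\lesssim ns_jq_2(2^j)$.

Let $R_L$ be the sum, over levels and colours, of $\sup_h|\sum S_B^*(h)S_{B'}^*(h)|$. Within one class the products are independent and centred. Symmetrize, and apply \eqref{ch1} conditionally to $t(h)=(S_B^*(h)S_{B'}^*(h))_{(B,B')}$ with
\[
\Delta^2=\sum\|S_B^*\|^2\|S_{B'}^*\|^2,\qquad\mu=2\sum\bigl(N_{B'}^{*2}\mu_B^*+N_B^{*2}\mu_{B'}^*\bigr),\qquad\tau=s_j.
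\]
Independence and Lemma \ref{apr} give $\E\Delta^2\lesssim ns_j^{9/5}$ and $\E Z^2\lesssim ns_j^3$. Hence
\[
\E R_L\lesssim\sum_{j<J}\sqrt{(1+j)\,ns_j^{9/5}}\lesssim n^{19/20}\sqrt{\log n}\lesssim n^{24/25}.\qedhere
\]
\end{proof}

\paragraph{Equicontinuity.}
For $\delta\le1$ put $\mathcal H_\delta=\{(g_C-g_{C'})/2:\Po(C\triangle C')\le\delta\}$. We show that
\begin{equation}\label{equi}
\lim_{\delta\to0}\ \limsup_{k\to\infty}\ \sup_{|\phi|\le\ind_{W_k}}n^{-1/2}\,\E\sup_{h\in\mathcal H_\delta}\Bigl|\int\phi\,\dd\xi_h\Bigr|=0.
\end{equation}

\emph{Step 1: symmetrization.} Colour the cubes of level $J$. In each class, the coupling error in $L^1$ is $\lesssim nq_1(2^J)\le nq_2(2^J)=o(\sqrt n)$, by \eqref{eps} and $s_J\ge2^{-d}\sqrt n$. Symmetrize the starred sum and return to the original cubes at the same cost. By Jensen's inequality, adding the other colours can only increase the expected supremum. Thus
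\begin{equation}\label{sym}
\E\sup_{\mathcal H_\delta}\Bigl|\int\phi\,\dd\xi_h\Bigr|\lesssim\E\sup_{\mathcal H_\delta}\Bigl|\sum_{B\text{ of level }J}e_BS_B(h)\Bigr|+o(\sqrt n).
\end{equation}

\emph{Step 2: the radius.} Put $\Delta_\delta^2=\sup_{\mathcal H_\delta}\sum_{\text{level }J}S_B(h)^2$. We claim that
\begin{equation}\label{rad}
\lim_{\delta\to0}\limsup_k\sup_\phi\E\Delta_\delta^2/n=0.
\end{equation}
The sets $D=C\triangle C'$ form a VC class containing $\emptyset$. For fixed $j$ and large $k$, the number of level-$j$ cubes meeting $W$ is $\lesssim n/s_j$ by \eqref{geo}. Lemma \ref{apr} for this class and $\phi=\ind_W$ gives
\[
\E\sup_D|\xi_{g_D}(W)|\lesssim\sum_{B\text{ of level }j}v_B^{1/2}s_j^{1/5}\lesssim ns_j^{-3/10}.
\]
As $j$ is arbitrary, the left side is $o(n)$. For $h\in\mathcal H_\delta$ we have $h^2\le\ind_D+\delta^2$ with $\Po(D)\le\delta$. Hence $\E\sup_{\mathcal H_\delta}\sum_{X_p\in W}h(M_p)^2\lesssim\delta n+o(n)$.

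In Lemma \ref{dom}, separate the level-$L$ cubes with $N_B\le M$ from the others. Writing $N^{(L)}=\X(2^LE_o)$, we obtain
\[
\limsup_k\sup_\phi\E\Delta_\delta^2/n\lesssim M\delta+\E\,(N^{(L)})^2\ind\{N^{(L)}>M\}+\varepsilon_L.
\]
Letting $\delta\to0$, then $M\to\infty$, then $L\to\infty$ proves \eqref{rad}.

\emph{Step 3: chaining.} Apply \eqref{ch2} conditionally, with $\mathcal F=\mathcal G$, $t(g)=(S_B(g))_{B\text{ of level }J}$ and $\Delta=2\Delta_\delta$. Take $\mu=\sum_{\text{level }J}\mu_B$ and $\tau=n$, so that $\E Z^2\lesssim n^{3/2}$. Lemma \ref{dom} with $L=0$ provides $\mu'$ and $\rho$ with $\E Z'^2\lesssim n$ and $\E\rho^2\lesssim n^{24/25}$. The right side of \eqref{sym}, divided by $\sqrt n$, is therefore
\[
\lesssim\sqrt{(1+\log\tau')\,\E\Delta_\delta^2/n}+1/\tau'+o(1).
\]
By \eqref{rad}, and since $\tau'$ is arbitrary, \eqref{equi} follows.

The class $\mathcal C$ is totally bounded for $\Po(C\triangle C')$. So \eqref{equi} with $\phi=\ind_W$ and the finite-dimensional convergence prove part (i) \cite[Theorems 1.5.4 and 1.5.7]{vdVW}.

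\paragraph{Part (ii).}
Given the signs, $Y_k^e$ is a weighted process of the type covered by \eqref{equi}. By Markov's inequality, its conditional modulus of continuity given $\X_M$ is small in probability. After approximation on a finite net of $\mathcal C$, it remains to verify the conditional Lindeberg conditions. For centred $g$ and the grid cubes $B$, these follow from
\begin{equation}\label{lind}
|W|^{-1}\sum_B\xi_g(B\cap W)^2\to\sigma(g,g),\qquad|W|^{-1}\max_B\xi_g(B\cap W)^2\to0
\end{equation}
in probability.

By Lemma \ref{quad}, the sum may be replaced by its mean $\int f_k\,\dd\Gamma_{gg}$. Here $f_k(y)$ is the fraction of $x\in W$ for which $x+y$ lies in $W$ and in the same grid cube as $x$. Fix $y\neq o$. The points separated from their translates by the grid lie in $d$ families of slabs of width $2\|y\|$ and period $a$. Any fixed number of successive translates of a family by this width are eventually disjoint. By \eqref{geo}, they meet $W$ in equal volumes up to $o(|W|)$. So each family fills a vanishing fraction of $W$, and $f_k(y)\to1$. Dominated convergence gives the first limit.

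For the second, fix $m$ and arrange the cubes in at most $m+1$ groups, each covering a volume at most $|W|/m+a^d$ of $W$. By Lemmas \ref{quad} and \ref{Gam}, the normalized sum of squares in each group is $\lesssim1/m+o_{\PP}(1)$. As $m$ is arbitrary, \eqref{lind} follows.\qed

\medskip
For Corollary \ref{KS}, note that $t\mapsto\log\PP(\sup_{\mathcal C}|G|\le t)$ is finite and concave on $(0,\infty)$, because centred Gaussian measures are log-concave and charge every ball about the origin. There is no atom at $0$ if $G\not\equiv0$. So $\sup_{\mathcal C}|G|$ has a continuous distribution function. By part (ii), the conditional distribution function of $\sup_{\mathcal C}|Y_k^e|$ converges to it uniformly in probability. Part (i) now gives the corollary.

\subsection{Proof of Theorem \ref{alpha}}

As in \cite{dJD}, we represent the kernel by its Fourier transform. Let $\mathbb A$ be the Banach algebra of functions $f(y)=\int e^{i\langle t,y\rangle}\hat f(t)\,\dd t$ with norm $\|f\|_{\mathbb A}=\|\hat f\|_1$. Put
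\[
T_k(f)=|W|^{-1}\int_W\int_Wf\bigl((y-x)/a\bigr)\,\xi_g(\dd x)\xi_h(\dd y).
\]
By \eqref{var} and the Cauchy--Schwarz inequality, $\E|T_k(f)|\lesssim\|f\|_{\mathbb A}$.

\emph{Step 1: the edge correction.} Let $f=w(\|\cdot\|)$, and let $\chi$ be smooth, compactly supported and equal to $1$ on the support of $f$. The function $\gamma_k(a\,\cdot)/|W|$ is the characteristic function of a law $\pi_k$. It tends to $1$ pointwise, so $\pi_k\to\delta_o$ weakly. Hence $u_k=\chi\cdot(1-\gamma_k(a\,\cdot)/|W|)$ satisfies
\[
\|u_k\|_{\mathbb A}\le\int\|\hat\chi-\hat\chi(\cdot-t)\|_1\,\pi_k(\dd t)\to0.
\]
For large $k$, the main term of \eqref{rep} is $T_k(f\sum_{m\ge0}u_k^m)$, and $f\sum_mu_k^m\to f$ in $\mathbb A$.

It thus suffices to show that $T_k(f)\to f(o)\sigma(g,h)$ in $L^1$ for a family of functions with dense span in $\mathbb A$. Since $\mathbb A=L^2*L^2$, we may take $f(y)=|B\cap(B'-y)|$ for cubes $B,B'\subset[-R,R]^d$. Put $Z_t=a^{-d}\xi_g(aB+t)\xi_h(aB'+t)$. Then $|W|T_k(f)$ is the integral over $t\in\R^d$ of the same expression with both cubes intersected with $W$. By \eqref{var} and $a=o(\varrho_k)$,
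\begin{equation}\label{avg}
T_k(f)=|W|^{-1}\int_WZ_t\,\dd t+o(1)\quad\text{in }L^1.
\end{equation}

\emph{Step 2: conditional means.} The variables $a^{-d/2}\xi_g(aB)$ and $a^{-d/2}\xi_h(aB')$ are asymptotically normal by Section \ref{pfclt}, and their variances converge to those of the limits. So $Z_o$ is uniformly integrable in $k$. Let $\mathcal E=\A(\R^d\setminus[-4Ra,4Ra]^d)$. We claim that
\begin{equation}\label{cond}
\E(Z_o\mid\mathcal E)\to f(o)\sigma(g,h)\quad\text{in }L^1.
\end{equation}
By \eqref{var}, we may replace the two cubes by the unions of the cells they contain. Then $Z_o=a^{-d}\sum\xi_g(E_y)\xi_h(E_z)$. By the mean ergodic theorem, the terms with $|y-z|_\infty\le L$ converge in $L^1$ to $|B\cap B'|\sum_{|z|_\infty\le L}\E\,\xi_g(E_o)\xi_h(E_z)$.

For any other term, let $s$ be the sign of its conditional mean given $\mathcal E$. The variable $s\,\xi_h(E_z)$ depends only on cells whose indices are at distance at least $|y-z|_\infty$ from $y$. By Rio's inequality,
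\[
\E\bigl|\E(\xi_g(E_y)\xi_h(E_z)\mid\mathcal E)\bigr|=\operatorname{Cov}\bigl(\xi_g(E_y),s\,\xi_h(E_z)\bigr)\lesssim\int_0^{\alpha(|y-z|_\infty)}Q^2\,\dd u.
\]
Summing, and letting $L\to\infty$, gives \eqref{cond} by (A).

\emph{Step 3: averaging.} The integral in \eqref{avg} is an average, over the translates of the lattice $6Ra\Z^d$, of sums of $Z_t$ over the lattice points in $W$. Uniformly in the translate, the number of terms is asymptotic to $|W|/(6Ra)^d\to\infty$. For each term, all the others are measurable with respect to the corresponding shift of $\mathcal E$. So by \eqref{cond} and stationarity, its conditional mean given the preceding terms tends to $f(o)\sigma(g,h)$ in $L^1$. What remains is an average of uniformly integrable martingale differences, which tends to $0$ in $L^1$ by truncation.\qed

\section{Examples}

The models of \cite[Section 5]{HLS} satisfy (D) whenever they satisfy the CLT hypothesis of that paper. Here we construct the processes required for Theorem \ref{sharp}.

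\subsection{Cluster processes with a common sign}

Choose $R_j\ge1$, $h_j\ge1$ and $p_j\ge0$ with $0<\sum p_jh_j<\infty$. Germs of type $j$ form independent Poisson processes of intensities $p_jR_j^{-d}$. A germ $x$ of type $j$ carries an independent Poisson cluster of intensity $h_j$ on $x+[0,R_j]^d$. All points of a cluster receive the same fair sign as their mark, independently for different clusters. Then $g_1=\pm1/2$, and the covariance measure is
\begin{equation}\label{Gex}
\Gamma(\dd y)=\frac14\sum_jp_j\Bigl(h_j\,\delta_o(\dd y)+h_j^2\prod_{i=1}^d(1-|y_i|/R_j)_+\,\dd y\Bigr).
\end{equation}

\begin{Lemma}\label{ex}
If $p\ge1$ and $\sum p_jh_j^p<\infty$, then $\E N^p<\infty$. Both $\beta(r)$ and an admissible rate $\beta^*(r)$ are at most $2\cdot3^d\sum_{R_j\ge r}p_j$ for $r\ge1$.
\end{Lemma}

\begin{proof}
The count $N$ is mixed Poisson with parameter at most $\sum h_j\Pi_j$, where the $\Pi_j$ are independent Poisson variables with means at most $2^dp_j$. Rosenthal's inequality gives the first claim.

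For the second, take a cube of side at most $2r$ and a set at distance at least $r$ from it. A cluster cube meeting both has $R_j\ge r$. The expected number of such clusters is at most $3^d\sum_{R_j\ge r}p_j$. Resampling them gives a copy of the configuration in the cube that is independent of the other set. It agrees with the original unless one of the two samples is non-empty.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Fix $\theta>0$ with $w\ge1/2$ on $[0,\theta]$. Then $\theta a_k\le\varrho_k/2$ by (w).

(a) Suppose $a_k\le A$ along a subsequence. Use a single type with $p_1=h_1=1$. By \eqref{Gex}, $\sigma_{11}=(1+R_1^d)/4$. By the identity in \eqref{mean}, $\E(\hs_{11})_k\le(1+|B(o,r_wA)|\sup w)/4$ along the subsequence. Lemma \ref{quad} shows that the estimator concentrates at its mean, so it is inconsistent if $R_1$ is large.

Suppose instead that $b_k\ge b>0$ along a subsequence. Take a Poisson process with independent fair signs. Given the locations, $\zeta=(\hs_{11})_k-\sigma_{11}$ is a polynomial of degree two in the signs. Each pair in $W$ at Euclidean distance at most $\theta a$ has a coefficient at least $1/(4|W|)$. By \eqref{geo}, $W$ is covered by a bounded number $m$ of sets of Euclidean diameter $\theta a$. So there are at least $(\X(W)^2/m-\X(W))/2$ such pairs.

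Hence $\E(\zeta^2\mid\X)\ge c>0$ with probability tending to one. Bonami's inequality \cite[Chapter 9]{OD} gives $\E(\zeta^4\mid\X)\le81\,\E(\zeta^2\mid\X)^2$. By the Paley--Zygmund inequality, $\zeta$ does not tend to zero in probability.

(b) Choose $k_j$ such that $a_{k_j}^{d(3-\kappa)}/|W_{k_j}|\ge8^j$ and $R_j:=\theta a_{k_j}/\sqrt d\ge1$. With $\eta=\delta/(4+\delta)$, put
\[
p_j=(2^{-j}R_j^{-d\kappa})^{1/\eta},\qquad h_j=(2^{-j}/p_j)^{1/(4+\delta)}\ge1.
\]
Then $\sum p_jh_j^{4+\delta}<\infty$ and $\sum p_j^\eta R_j^{d\kappa}<\infty$. Lemma \ref{ex} and the subadditivity of $x^\eta$ give \eqref{old}. Also $p_jh_j^4\ge4^{-j}R_j^{-d\kappa}$.

Let $k=k_j$, and condition on the clusters without their signs. By \eqref{rep}, the conditional mean of $(\hs_{11})_k$ is the sum over all clusters of
\[
F=\frac1{4|W|}\sum_{X_p,X_q\text{ in the cluster}}K_k(X_p,X_q).
\]
The clusters form a Poisson process, so the variance of this sum is the integral of $F^2$ against its intensity measure. Keep only the germs $x$ of type $j$ with $B(x,\varrho_k/2)\subset W$. They range over a volume at least $2^{-d}|W|$. On their clusters $K_k\ge1/2$, so $\E F^2\ge(h_jR_j^d)^4/(64|W|^2)$. Therefore
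\[
\Var(\hs_{11})_{k_j}\ge2^{-d-6}\,\frac{p_jh_j^4R_j^{3d}}{|W_{k_j}|}\ge2^{-d-6}\,4^{-j}\,\frac{R_j^{d(3-\kappa)}}{|W_{k_j}|}\longrightarrow\infty.
\]

(c) Take $R_j=2^j$ and $p_j=\psi(2^j)-\psi(2^{j+1})$ for $j\ge0$. The hypothesis gives $\sum p_js_j^{p/(p-2)}=\infty$. By the converse of H\"older's inequality, there are $h_j\ge1$ with
\[
\sum p_jh_j^p<\infty\qquad\text{and}\qquad\sum p_js_jh_j^2=\infty.
\]
Lemma \ref{ex} gives $\E N^p<\infty$ and $\beta(r)=O(\psi(r))$.

Let $Y_k^{(m)}$ be the contribution to $Y_k(C_1)$ of the types $j\le m$. It is asymptotically normal, and by \eqref{Gex} its limiting variance is at least $\frac14\sum_{j\le m}p_js_jh_j^2$. The remainder is symmetric and independent of it. Hence $\PP(|Y_k(C_1)|>t)\ge\frac12\PP(|Y_k^{(m)}|>t)$. Letting $k\to\infty$ and then $m\to\infty$ gives $\liminf_k\PP(|Y_k(C_1)|>t)\ge1/2$ for every $t$.\qed

\end{document}
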